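\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\cov}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{Brown representability for covariant functors in unstable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A covariant functor on the homotopy category of pointed connected spaces is called half-exact if it preserves products and carries homotopy pullbacks to weak pullbacks. We determine when such a functor is representable, which settles the Eckmann--Hilton dual of Brown's theorem. The functor is representable if and only if its restriction to classifying spaces of discrete groups is. This is always the case for group-valued functors, but not for all set-valued ones. On simply connected spaces every half-exact functor is representable. These results come from a criterion valid for the homotopy algebras over any algebraic theory.
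\end{abstract}

\begin{keyword}
Brown representability, Eckmann--Hilton duality, Half-exact functor, Solution set, Postnikov tower
\MSC 55P65, 55P30, 55U35
\end{keyword}

\end{frontmatter}

\section*{Introduction}

Brown's theorem \cite{Br} is one of the basic existence results of homotopy theory. It says that a contravariant set-valued functor on the homotopy category of pointed connected CW complexes has the form $[-,Y]$ as soon as it turns wedges into products and homotopy pushouts into weak pullbacks. The axioms are easy to dualize. We call a covariant functor {\em half-exact} if it preserves products and turns homotopy pullbacks into weak pullbacks. Every functor $[X,-]$ is half-exact, and the dual problem asks whether there are any others.

Brown's proof does not dualize, because it relies on the compactness of spheres. In stable homotopy theory the dual problem was solved by Neeman \cite{N98}. His theorem extends to all compactly generated triangulated categories (see \cite[Theorem 8.6.1]{N} and \cite{K}). Modoi \cite{M1,M2,M3} found a different method, which applies to several homotopy and derived categories of complexes. All these results concern additive categories. In the unstable case, Heller's abstract theorem \cite{H} reduces the question to a solution set condition, but it does not say when that condition holds. As far as we know, no dual of Brown's theorem has been available for spaces without finiteness or solution set assumptions.

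We give a complete answer. A half-exact functor $F$ on pointed connected spaces is representable exactly when the functor $G\mapsto F(BG)$ is representable on the category of groups (Theorem \ref{connected}). The condition cannot be omitted (Example \ref{nonrep}), but it is automatic in two main cases. Every half-exact functor on simply connected spaces is representable (Theorem \ref{simply}). Every group-valued half-exact functor on pointed spaces is representable, with no restriction on fundamental groups (Theorem \ref{groups}). Behind these statements is a general one, Theorem \ref{main}, which also covers unpointed spaces, equivariant spaces and simplicial algebras. It says that a half-exact functor is a retract of a representable one if and only if it has a solution set on $1$-types.

The strategy is taken from Modoi's paper \cite{M1}. There an object is written as the homotopy limit of a countable tower built from products of a fixed set of objects. A solution object is found at each finite stage, by a lemma of Neeman \cite{NR}. These objects are assembled in the limit, and Heller's theorem is applied. Two steps need replacing for spaces. First, no set of spaces generates the layers of all Postnikov towers, since these are twisted by arbitrary fundamental groups. We therefore shrink one homotopy group at a time, and afterwards repair the damage done in lower degrees. Second, the passage to the limit in \cite{M1} compares two $\lim^1$ exact sequences of abelian groups, which a set-valued functor does not provide. We avoid this comparison by building the tower over the given object rather than under it.

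Section \ref{heller} fixes the setting and proves Heller's theorem in the form we need; its results are known. In Section \ref{towers} we construct the towers and obtain the general criterion. Section \ref{spaces} applies it to spaces, and ends with examples showing that the statements are sharp.

\section{Heller's theorem for half-exact functors}\label{heller}

Let $\CS$ be the $\infty$-category of spaces. In this section and the next, $\T$ is a small $\infty$-category with finite products, and $\C$ is the $\infty$-category of functors $Y:\T\to\CS$ preserving finite products. We write $\CH$ for the homotopy category of $\C$ and $[X,Y]$ for its sets of morphisms. We use the following facts from \cite[Section 5.5.8]{L}: $\C$ is presentable, and limits, filtered colimits and Postnikov sections $Y\to P_nY$ in $\C$ are computed objectwise. Pullbacks and limits are always formed in $\C$, so they are homotopy pullbacks and homotopy limits. Products in $\C$ are also products in $\CH$.

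If $\T$ is the opposite of the category of finite sets, or of finite pointed sets, then $\C$ is the $\infty$-category of spaces, or of pointed spaces. In these cases the $Y(t)$ are the finite powers of one space, and a reader interested only in spaces may ignore the variable $t$. Other choices of $\T$ give $G$-spaces, the simplicial algebras of any variety, connective ring spectra, and connective modules over them.

We call $\T$ {\em grouplike} if each of its objects admits a group structure in the homotopy category of $\T$. Then each $Y(t)$ is a grouplike H-space, naturally in $Y$. Hence all its fundamental groups are abelian, and the functors $Y\mapsto\pi_k(Y(t),e)$, where $k\geq0$ and $e$ is the unit, detect equivalences.

A functor $F:\CH\to\Set$ is {\em half-exact} if it satisfies two axioms:
\begin{itemize}
\item[(H1)] For every set-indexed family of objects, the empty one included, the map $F(\prod_iY_i)\to\prod_iF(Y_i)$ is bijective.
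\item[(H2)] For every pullback $W=Y\times_ZY'$, the map $F(W)\to F(Y)\times_{F(Z)}F(Y')$ is surjective.
\end{itemize}
Representable functors are half-exact, and so are retracts of half-exact functors. {\em Throughout Sections \ref{heller} and \ref{towers}, $F$ is half-exact.}

A {\em pair} $(Y,y)$ consists of an object $Y$ and an element $y\in F(Y)$. A map of pairs $(Y,y)\to(Z,z)$ is a map $f\in[Y,Z]$ with $f_*y=z$, where $f_*=F(f)$. A {\em solution set} for $F$ is a set of pairs such that every pair receives a map from one of them. By (H1), the product of its members is a {\em solution object}, that is, a single pair which maps to every pair.

\begin{lem}\label{weak}
\begin{itemize}
\item[{\rm a)}] Given maps of pairs $f_i,g_i:(Y,y)\to(Z_i,z_i)$, indexed by a set, there is a map $e:(E,v)\to(Y,y)$ such that $f_ie=g_ie$ for all $i$.
\item[{\rm b)}] Let $(Y_0,y_0)\leftarrow(Y_1,y_1)\leftarrow\cdots$ be a tower of pairs, and let $Y_\infty$ be the limit of a tower in $\C$ representing it. Then some $y_\infty\in F(Y_\infty)$ maps to all the $y_n$.
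\end{itemize}
\end{lem}

\begin{pf}
a) Put $Z=\prod_iZ_i$ and $z=(z_i)$, and let $f,g:Y\to Z$ have components $f_i$ and $g_i$. Let $E$ be the pullback of $(f,g):Y\to Z\times Z$ along the diagonal $\Delta$. By (H1) we have $(f,g)_*y=\Delta_*z$, so (H2) provides $v$.

b) Apply this construction to $Y=Z=\prod_nY_n$ and $y=(y_n)$, with $f$ the identity and $g$ the shift. The resulting object $E$ is $Y_\infty$.
\end{pf}

The next result is the dual form of Heller's theorem \cite[Theorem 1.4]{H}. For the triangulated version see \cite[Section 1]{M1}.

\begin{thm}\label{hel}
The functor $F$ has a solution set if and only if it is a retract of a representable functor. More precisely, if $(W,w)$ is a solution object, there is an idempotent $\varepsilon\in[W,W]$ such that
\[F(Y)\cong\{g\in[W,Y]\mid g\varepsilon=g\}\]
naturally in $Y$. If $\varepsilon$ splits through an object $X$, then $F\cong[X,-]$.
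\end{thm}

\begin{pf}
A natural surjection $[W,-]\to F$ gives a solution object, by the Yoneda lemma. Conversely, let $(W,w)$ be a solution object. Lemma \ref{weak} a) gives $e:(E,v)\to(W,w)$ with $fe=e$ for every endomorphism $f$ of the pair $(W,w)$. Choose $s:(W,w)\to(E,v)$ and put $\varepsilon=es$. Then $f\varepsilon=\varepsilon$ for all such $f$. In particular $\varepsilon$ is idempotent.

Consider the natural map $g\mapsto g_*w$, defined on those $g$ with $g\varepsilon=g$. It is surjective, because $(W,w)$ is a solution object and $(g\varepsilon)_*w=g_*w$ for every $g\in[W,Y]$. Suppose that $g\varepsilon=g$, $h\varepsilon=h$ and $g_*w=h_*w$. By Lemma \ref{weak} a), some map of pairs into $(W,w)$ equalizes $g$ and $h$. Precomposing it with a map from $(W,w)$, we obtain an endomorphism $f$ with $gf=hf$. Hence $g=gf\varepsilon=hf\varepsilon=h$.

Finally, if $\varepsilon=ir$ with $r:W\to X$ and $ri=1$, then composition with $r$ identifies $[X,Y]$ with the displayed set.
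\end{pf}

\begin{lem}\label{split}
An idempotent $\varepsilon\in[W,W]$ splits if $\T$ is grouplike. It also splits if $\C$ is the $\infty$-category of pointed spaces and $W$ is connected.
\end{lem}

\begin{pf}
Let $X$ be the colimit of $W\stackrel{\varepsilon}\to W\stackrel{\varepsilon}\to\cdots$, with structure maps $j_k$. In $\CH$ we have $j_k=j_{k+1}\varepsilon$ for all $k$. Since $\varepsilon$ is idempotent, this gives $j_k\varepsilon=j_k$ and then $j_k=j_{k+1}$. Call the common map $r$. The maps $\varepsilon:W\to W$ form a cocone up to homotopy, so there is $i:X\to W$ with $ir=\varepsilon$.

Now $(ri)r=r$, and $r$ is surjective on the homotopy groups at the base point (at the unit, in the grouplike case). Thus $ri$ induces the identity on these groups. In both cases of the statement, it follows that $ri$ is an equivalence. It is also idempotent, so $ri=1$.
\end{pf}

\section{Towers and solution sets}\label{towers}

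An object $Y$ of $\C$ is an {\em $n$-type} if all homotopy groups of all the $Y(t)$ vanish in degrees greater than $n$. We abbreviate by $\pi_kY$ any of the groups $\pi_k(Y(t),p)$, or any of the sets $\pi_0Y(t)$ if $k=0$. Statements about $\pi_kY$ are meant for all $t$ and all base points $p$.

Let $\lambda$ be an infinite cardinal. We call $Y$ {\em $(\lambda,n)$-small} if $|\pi_kY|\leq\lambda$ for $0\leq k\leq n$, and {\em $\lambda$-small} if this holds for all $k$. A $\lambda$-small space has a minimal Kan model with at most $\lambda$ simplices. Since $\T$ is small, there is only a set of $\lambda$-small objects up to equivalence.

We say that $F$ has a {\em solution set on $n$-types, with bound $\lambda$}, if every pair $(Y,y)$ with $Y$ an $n$-type receives a map from a pair $(S,s)$ with $S$ a $\lambda$-small $n$-type.

For a pullback $W=Y\times_ZY'$ and $k\geq1$, the Mayer--Vietoris sequence of homotopy groups gives
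\begin{equation}\label{mv}
\pi_kW\cong\pi_kY\times_{\pi_kZ}\pi_kY'\qquad\hbox{whenever }\pi_{k+1}Z=0.
\end{equation}

\begin{lem}\label{lower}
Let $n\geq0$, and suppose that $F$ has a solution set on $n$-types with bound $\lambda$. Then every pair $(Y,y)$ receives a map from a pair $(Y',y')$ such that $Y'$ is $(\lambda,n)$-small and $\pi_kY'\to\pi_kY$ is an isomorphism for all $k>n$.
\end{lem}

\begin{pf}
Let $\bar y$ be the image of $y$ in $F(P_nY)$. Choose $(S,s)\to(P_nY,\bar y)$ with $S$ a $\lambda$-small $n$-type, and put $Y'=Y\times_{P_nY}S$. By (H2), the element $y$ lifts to some $y'\in F(Y')$. Objectwise, the fibres of $Y'\to S$ are fibres of $Y\to P_nY$, so they are $n$-connected. Hence $\pi_kY'\cong\pi_kS$ for $k\leq n$. The assertion for $k>n$ follows from (\ref{mv}).
\end{pf}

Let $\CQ$ be a set of $n$-types. We say that $\CQ$ {\em separates} an $n$-type $Y$ if there is a map from $Y$ to a product of members of $\CQ$ which is injective on $\pi_n$. The next lemma uses the product indexed by all values of $F$, a device which goes back to Freyd's adjoint functor theorems and is used in \cite[Lemma 2.3]{NR}.

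\begin{lem}\label{top}
Let $n\geq0$ and let $\CQ$ be a set of $n$-types. There is a cardinal $\mu$ with the following property. If $Y$ is an $n$-type separated by $\CQ$, then every pair $(Y,y)$ receives a map from a pair $(Y',y')$ such that $Y'$ is an $n$-type and $|\pi_nY'|\leq\mu$.
\end{lem}

\begin{pf}
Form the product
\[U=\prod_{Q\in\CQ}\ \prod_{v\in F(Q)}Q.\]
Let $u\in F(U)$ be the element whose component at $(Q,v)$ is $v$. Choose $\mu$ such that $U$ is $\mu$-small.

Let $q=(q_i):Y\to Z=\prod_iQ_i$ be injective on $\pi_n$, with $Q_i\in\CQ$. Define $d:U\to Z$ by taking as its $i$-th component the projection onto the factor indexed by $(Q_i,q_{i*}y)$. Then $d_*u=q_*y$ by (H1). So, by (H2), $y$ lifts to the pullback $Y'=Y\times_ZU$.

Since $Y$, $Z$ and $U$ are $n$-types, (\ref{mv}) shows that $Y'$ is an $n$-type and that $\pi_nY'\cong\pi_nY\times_{\pi_nZ}\pi_nU$. For $n=0$ the same formula holds, because the pullback is then an ordinary pullback of sets. As $q$ is injective on $\pi_n$, the projection $\pi_nY'\to\pi_nU$ is injective.
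\end{pf}

\begin{lem}\label{separate}
Suppose that $n\geq2$, or that $n=1$ and $\T$ is grouplike. Let $\lambda$ be an infinite cardinal which bounds the number of morphisms in a skeleton of the homotopy category of $\T$. Let $\CQ$ be a set of representatives for the $2^\lambda$-small $n$-types. Then $\CQ$ separates every $(\lambda,n-1)$-small $n$-type.
\end{lem}

\begin{pf}
We begin with a construction on spaces. Consider couples $(K,B)$, where the space $K$ is an $n$-type and $B$ is a family of subgroups $B_q\subseteq\pi_n(K,q)$, $q\in K$, preserved by transport along paths. They form an $\infty$-category $\CP$. Its mapping spaces consist of those components of $\Map(K,K')$ which carry $B$ into $B'$, and its finite products are $(K\times K',B\times B')$.

Let $K/B$ be obtained from $K$ by attaching an $(n+1)$-cell along every element of every $B_q$, and then applying $P_n$. The map $K\to K/B$ is bijective on $\pi_k$ for $k<n$, and it identifies $\pi_n(K/B,q)$ with $\pi_n(K,q)/B_q$. If $L$ is an $n$-type, the space of extensions of a map $S^n\to L$ over the disc is empty or contractible. Therefore $\Map(K/B,L)$ is the union of those components of $\Map(K,L)$ which kill $B$. Thus $(K,B)\mapsto K/B$ is a functor, left adjoint to $L\mapsto(L,0)$. The description of its homotopy groups shows that it preserves finite products.

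Now let $Y\in\C$ be a $(\lambda,n-1)$-small $n$-type. By hypothesis, all the groups $\pi_nY$ are abelian. Fix $t_0\in\T$, a point $p\in Y(t_0)$ and $0\neq a\in\pi_n(Y(t_0),p)$. It suffices to find a map from $Y$ to a $2^\lambda$-small $n$-type which does not kill $a$, since we may then take the product of these maps over all choices.

Choose a homomorphism $\chi:\pi_n(Y(t_0),p)\to\Q/\Z$ with $\chi(a)\neq0$. For $t\in\T$ and $q\in Y(t)$, let $B(t)_q$ be the intersection of the kernels of all homomorphisms
\begin{equation}\label{char}
\pi_n(Y(t),q)\to\Q/\Z,\qquad b\mapsto\chi\big(\gamma_*Y(f)_*(b,0)\big).
\end{equation}
Here $f:t\times s\to t_0$ is a morphism of $\T$, the element $(b,0)$ lies in $\pi_n(Y(t)\times Y(s),(q,r))$ for some point $r\in Y(s)$, and $\gamma$ is a path from $Y(f)(q,r)$ to $p$. These subgroups have the following properties.
\begin{itemize}
\item[(i)] They are preserved by transport, since moving $q$ along a path can be absorbed in $\gamma$.
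\item[(ii)] Every $g:t\to t'$ carries $B(t)$ into $B(t')$. To see this, replace $f$ by $f\circ(g\times1)$.
\item[(iii)] $B(t\times t')=B(t)\times B(t')$. The inclusion $\subseteq$ is (ii) for the two projections. If $b\in B(t)_q$, then $(b,0)\in B(t\times t')_{(q,q')}$, as we see by replacing $s$ with $t'\times s$ and $r$ with $(q',r)$. The same holds for the second factor, which gives $\supseteq$.
\item[(iv)] $a\notin B(t_0)_p$. To see this, take $s$ terminal and $f$ the identity.
\item[(v)] $B(t)_q$ has index at most $2^\lambda$.
\end{itemize}
For (v), it is enough to check that there are at most $\lambda$ homomorphisms of the form (\ref{char}). A homotopy of $f$, or a change of $r$ within its component, can be absorbed in $\gamma$. So we may restrict to $\lambda$ choices of $(s,f,r)$. If $n\geq2$, there are at most $\lambda$ homotopy classes of paths $\gamma$ with given ends. If $n=1$, transport does not depend on $\gamma$, because the fundamental groups are abelian.

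By (i)--(iii), the assignment $t\mapsto(Y(t),B(t))$ is a functor $\T\to\CP$ preserving finite products. Hence $Q(t)=Y(t)/B(t)$ defines an object $Q\in\C$, with a map $Y\to Q$. It is a $2^\lambda$-small $n$-type by (v), and $a$ survives in it by (iv).
\end{pf}

\begin{lem}\label{step}
Suppose that $n\geq2$, or that $n=1$ and $\T$ is grouplike. If $F$ has a solution set on $(n-1)$-types, then it has one on $n$-types.
\end{lem}

\begin{pf}
Let $\lambda$ be a bound on $(n-1)$-types, chosen large enough for Lemma \ref{separate}. Let $\CQ$ be as in that lemma, and let $\mu$ be the cardinal associated with $\CQ$ in Lemma \ref{top}. Given a pair $(Y,y)$ with $Y$ an $n$-type, we construct maps
\[(Y_3,y_3)\to(Y_2,y_2)\to(Y_1,y_1)\to(Y,y).\]
Lemma \ref{lower}, in degree $n-1$, gives a $(\lambda,n-1)$-small $n$-type $Y_1$. It is separated by $\CQ$, so Lemma \ref{top} gives an $n$-type $Y_2$ with $|\pi_nY_2|\leq\mu$. The lower homotopy groups of $Y_2$ may be large again. A second use of Lemma \ref{lower} gives a $(\lambda,n-1)$-small $n$-type $Y_3$ with $\pi_nY_3\cong\pi_nY_2$. Thus $Y_3$ is $\max(\lambda,\mu)$-small, and this bound does not depend on $(Y,y)$.
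\end{pf}

\begin{lem}\label{limit}
If $F$ has a solution set on $n$-types for every $n\geq1$, then $F$ has a solution set.
\end{lem}

\begin{pf}
Let $\lambda$ be a common bound for all $n$. Starting from a pair $(Y_0,y_0)$, apply Lemma \ref{lower} in degrees $1,2,\dots$ in turn. We obtain a tower
\[(Y_0,y_0)\leftarrow(Y_1,y_1)\leftarrow(Y_2,y_2)\leftarrow\cdots\]
in which $Y_n$ is $(\lambda,n)$-small for $n\geq1$. By Lemma \ref{weak} b), its limit gives a map of pairs $(Y_\infty,y_\infty)\to(Y_0,y_0)$.

Fix $k\geq0$, an object $t$ and a base point of $Y_\infty(t)$. There is a Milnor exact sequence \cite[Chapter IX, Theorem 3.1]{BK}
\[*\to{\lim_n}^1\,\pi_{k+1}Y_n\to\pi_kY_\infty\to\lim_n\pi_kY_n\to *.\]
We may discard the terms with $n\leq k$. Then both outer terms have cardinality at most $\lambda^{\aleph_0}$. For $k\geq1$ this bounds $\pi_kY_\infty$. For $k=0$, letting the base point vary, it bounds every fibre of the last map, and so again bounds $\pi_0Y_\infty$.

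Hence $Y_\infty$ is $\lambda^{\aleph_0}$-small. Representatives of the $\lambda^{\aleph_0}$-small objects, together with all elements of their images under $F$, therefore form a solution set.
\end{pf}

These lemmas and Heller's theorem give the general criterion.

\begin{thm}\label{main}
For a half-exact functor $F:\CH\to\Set$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $F$ is a retract of a representable functor.
\item[{\rm (ii)}] $F$ has a solution set.
\item[{\rm (iii)}] $F$ has a solution set on $1$-types.
\end{itemize}
\end{thm}

\begin{pf}
Conditions (i) and (ii) are equivalent by Theorem \ref{hel}. If $(W,w)$ is a solution object, then every map from $W$ to a $1$-type factors through $P_1W$, so (ii) implies (iii). Lemmas \ref{step} and \ref{limit} show that (iii) implies (ii).
\end{pf}

\begin{cor}\label{algebras}
Let $\T$ be grouplike. A half-exact functor on $\CH$ is representable if and only if it has a solution set on $0$-types. If the ordinary category of $0$-types has a cogenerating set, then every half-exact functor on $\CH$ is representable.
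\end{cor}

\begin{pf}
Necessity is seen by applying $P_0$ to a representing object. For sufficiency, combine Lemma \ref{step} for $n=1$ with Theorems \ref{main} and \ref{hel} and Lemma \ref{split}. A cogenerating set separates every $0$-type, so the last assertion follows from Lemma \ref{top} with $n=0$.
\end{pf}

For example, the representability of a half-exact functor on simplicial rings or simplicial Lie algebras is decided by its values on ordinary rings or Lie algebras.

\section{The dual of Brown representability for spaces}\label{spaces}

We now take for $\C$ the $\infty$-category of pointed spaces, and denote its homotopy category by $\CH_*$. For $m\geq0$, let $\CH_m\subseteq\CH_*$ be the full subcategory of $m$-connected spaces. Thus $\CH_0$ is the category in Brown's theorem. Write $Y\cov m$ for the $m$-connected cover of $Y$, so that $Y\cov0$ is the component of the base point.

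The homotopy pullback of $Y\to Z\leftarrow Y'$ within $m$-connected spaces is $(Y\times_ZY')\cov m$. A functor $F:\CH_m\to\Set$ is called {\em half-exact} if it satisfies (H1), and satisfies (H2) for these pullbacks. All representable functors on $\CH_m$ are half-exact. We extend $F$ to $\CH_*$ by
\[\widetilde F(Y)=F(Y\cov m).\]

\begin{lem}\label{cover}
If $F:\CH_m\to\Set$ is half-exact, then so is $\widetilde F$. Moreover, $F$ is representable if and only if $\widetilde F$ has a solution set on $1$-types.
\end{lem}

\begin{pf}
For $m$-connected $X$, the map $\Map_*(X,Y\cov m)\to\Map_*(X,Y)$ is an equivalence. So the cover is right adjoint to the inclusion of $m$-connected spaces, and it preserves products and pullbacks. This proves the first assertion. It also shows that $F\cong[X,-]$ implies $\widetilde F\cong[X,-]$, in which case Theorem \ref{main} gives the solution set.

Conversely, suppose that $\widetilde F$ has a solution set on $1$-types. By Theorem \ref{main} it has a solution object $(W,w)$. Since $\widetilde F$ inverts the map $W\cov m\to W$, we may assume that $W$ is $m$-connected. The idempotent of Theorem \ref{hel} then splits, by Lemma \ref{split}. Hence $\widetilde F\cong[X,-]$ for a retract $X$ of $W$, and $X$ lies in $\CH_m$.
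\end{pf}

\begin{thm}\label{connected}
For a half-exact functor $F$ on pointed connected spaces the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $F$ is representable.
\item[{\rm (ii)}] The functor $G\mapsto F(BG)$ is representable on the category of groups.
\item[{\rm (iii)}] There is a cardinal $\lambda$ such that, for every group $G$, each element of $F(BG)$ comes from $F(BH)$ for some subgroup $H\leq G$ with $|H|\leq\lambda$.
\end{itemize}
\end{thm}

\begin{pf}
The formula $[X,BG]=\Hom(\pi_1X,G)$ shows that (i) implies (ii). Taking images of homomorphisms shows that (ii) implies (iii). If $Y$ is a pointed $1$-type, then $Y\cov0\simeq B\pi_1Y$. Therefore (iii) gives $\widetilde F$ a solution set on $1$-types, and (i) follows from Lemma \ref{cover}.
\end{pf}

\begin{thm}\label{simply}
For $m\geq1$, every half-exact functor on $\CH_m$ is representable. In particular, the dual of Brown's theorem holds for simply connected spaces.
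\end{thm}

\begin{pf}
If $Y$ is a $1$-type, then $Y\cov m$ is contractible, so $\widetilde F(Y)$ has one element. The one-point space is therefore a solution set on $1$-types, and Lemma \ref{cover} applies.
\end{pf}

\begin{cor}
Let $m\geq1$ and let $\D$ be a locally small category. A functor $\Phi:\CH_m\to\D$ has a left adjoint if and only if it preserves products and sends the homotopy pullbacks of $m$-connected spaces to weak pullbacks.
\end{cor}

\begin{pf}
The conditions say that all the functors $\D(D,\Phi(-))$ are half-exact. By Theorem \ref{simply}, this holds exactly when they are all representable.
\end{pf}

In the next proof we use the pullback which appears in Ganea's characterization of co-H-spaces \cite{G}.

\begin{thm}\label{groups}
Let $F$ be a functor from $\CH_*$ or $\CH_0$ to the category of groups, whose underlying set-valued functor is half-exact. Then $F\cong[X,-]$ for a connected cogroup $X$. More generally, a half-exact functor is representable whenever it carries a natural multiplication with a two-sided unit coming from $F(*)$.
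\end{thm}

\begin{pf}
Replacing $F$ by $\widetilde F$ if necessary, we may assume that $F$ is defined on $\CH_*$. For a pointed space $Y$, let $\Gamma Y$ be the pullback of
\[Y\vee Y\longrightarrow Y\times Y\stackrel{\Delta}\longleftarrow Y.\]
We claim that $F(\Gamma Y)\to F(Y)$ is surjective. Given $y\in F(Y)$, put $z=(i_{1*}y)\cdot(i_{2*}y)\in F(Y\vee Y)$, where $i_1$ and $i_2$ are the inclusions. The two projections $Y\vee Y\to Y$ send $z$ to $y\cdot1=y$ and $1\cdot y=y$. By (H1), the image of $z$ in $F(Y\times Y)$ is $\Delta_*y$. The claim follows from (H2).

If $Y$ is discrete, then $\Gamma Y$ is a point, so $F(Y)$ has one element. For arbitrary $Y$, the space $Y\cov0$ is the pullback of $Y\to\pi_0Y\leftarrow *$. Hence $F(Y\cov0)\to F(Y)$ is surjective. It is also injective, because $Y\cov0$ is a retract of $Y$. Thus $F$ is the extension of its restriction to $\CH_0$, and this restriction is half-exact. It remains to verify condition (iii) of Theorem \ref{connected}.

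Let $Y=BG$. Then $Y\vee Y\simeq B(G*G)$, and the map $G*G\to G\times G$ is surjective. Therefore $\Gamma Y\simeq BE$, where $E\leq G*G$ is the preimage of the diagonal. A conjugate of a nontrivial element of one of the free factors maps to an element $(g,1)$ or $(1,g)$ with $g\neq1$, so it does not lie in $E$. By the Kurosh subgroup theorem, $E$ is free, and hence residually finite (see \cite{LS} for both facts). So $BE$ is separated by the set $\CQ$ of classifying spaces of the finite symmetric groups.

Let $\mu$ be the cardinal given by Lemma \ref{top} for this $\CQ$ and $n=1$. It does not depend on $G$. By the claim, any $y\in F(BG)$ comes from $F(BE)$. By Lemma \ref{top}, it then comes from $F(Y')$ for a $1$-type $Y'$ with $|\pi_1Y'|\leq\mu$. We may replace $Y'$ by $Y'\cov0$. Then $y$ comes from $F(BH)$, where $H$ is the image of $\pi_1Y'$ in $G$. This proves (iii).

Hence $F\cong[X,-]$ with $X$ connected. By the Yoneda lemma, the multiplication is induced by a comultiplication $X\to X\vee X$, which is a cogroup structure when $F$ is group-valued.
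\end{pf}

\begin{rem}
{\rm The word ``retract'' cannot be removed from Theorem \ref{main}. In the homotopy category of unpointed spaces there is an idempotent $\varepsilon:W\to W$ which does not split \cite{FH}. Its image on $[W,-]$ is a half-exact functor with a solution object. It is not representable, since a representing object would split $\varepsilon$.}
\end{rem}

\begin{expl}\label{nonrep}
{\rm We show that the conditions of Theorem \ref{connected} can fail. The construction adapts the classical example of a non-representable limit-preserving functor on groups, which is built from arbitrarily large simple groups (see \cite[Chapter V]{ML}).

For an infinite cardinal $\lambda$, let $\Sym(\lambda)$ be the group of all permutations of $\lambda$. This group is acyclic \cite{HM}. Each of its proper normal subgroups consists of permutations moving fewer than $\lambda$ points \cite{Ba}. Split $\lambda$ into $\lambda$ pieces of size $\lambda$, and choose for each piece a permutation whose support is that piece. These permutations remain distinct in every nontrivial quotient. So every nontrivial quotient of $\Sym(\lambda)$ has at least $\lambda$ elements.

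Let $Y$ be a pointed space with $|\pi_1Y|<\lambda$. A pointed map $B\Sym(\lambda)\to Y$ is trivial on fundamental groups, so it lifts to the universal cover. By acyclicity and obstruction theory it is nullhomotopic. We can therefore define
\[F(Y)=\prod_\lambda\,[B\Sym(\lambda),Y],\]
where $\lambda$ runs over all infinite cardinals. The factors with $\lambda>|\pi_1Y|$ are singletons and may be omitted, so $F(Y)$ is a set.

On any given set of spaces, $F$ agrees with the functor represented by $\bigvee_{\lambda<\kappa}B\Sym(\lambda)$, for $\kappa$ large enough. Hence $F$ is half-exact. Now take an element of $F(B\Sym(\lambda))$ whose $\lambda$-th component is the identity. It comes from no proper subgroup of $\Sym(\lambda)$. Since $\lambda$ is arbitrary, condition (iii) of Theorem \ref{connected} fails, and $F$ is not representable.}
\end{expl}

\begin{thebibliography}{99}

\bibitem{Ba} R. Baer, Die Kompositionsreihe der Gruppe aller eineindeutigen Abbildungen einer unendlichen Menge auf sich, Studia Math. {\bf5} (1934), 15--17.

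\bibitem{BK} A. K. Bousfield, D. M. Kan, {\em Homotopy Limits, Completions and Localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Br} E. H. Brown, Cohomology theories, Ann. of Math. {\bf75} (1962), 467--484.

\bibitem{FH} P. Freyd, A. Heller, Splitting homotopy idempotents II, J. Pure Appl. Algebra {\bf89} (1993), 93--106.

\bibitem{G} T. Ganea, Cogroups and suspensions, Invent. Math. {\bf9} (1970), 185--197.

\bibitem{HM} P. de la Harpe, D. McDuff, Acyclic groups of automorphisms, Comment. Math. Helv. {\bf58} (1983), 48--71.

\bibitem{H} A. Heller, On the representability of homotopy functors, J. London Math. Soc. {\bf23} (1981), 551--562.

\bibitem{K} H. Krause, A Brown representability theorem via coherent functors, Topology {\bf41} (2002), 853--861.

\bibitem{L} J. Lurie, {\em Higher Topos Theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

\bibitem{LS} R. C. Lyndon, P. E. Schupp, {\em Combinatorial Group Theory}, Springer, 1977.

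\bibitem{ML} S. Mac Lane, {\em Categories for the Working Mathematician}, Springer, 1971.

\bibitem{M1} G. C. Modoi, The dual of Brown representability for homotopy categories of complexes, J. Algebra {\bf392} (2013), 115--124; arXiv:1207.2113.

\bibitem{M2} G. C. Modoi, Constructing cogenerators in triangulated categories and Brown representability, J. Pure Appl. Algebra {\bf219} (2015), 3214--3224; arXiv:1402.7211.

\bibitem{M3} G. C. Modoi, The dual of Brown representability for some derived categories, Ark. Mat. {\bf54} (2016), 485--498.

\bibitem{N98} A. Neeman, Brown representability for the dual, Invent. Math. {\bf133} (1998), 97--105.

\bibitem{N} A. Neeman, {\em Triangulated Categories}, Ann. of Math. Studies 148, Princeton University Press, 2001.

\bibitem{NR} A. Neeman, Brown representability follows from Rosick\'y's theorem, J. Topology {\bf2} (2009), 262--276.

\end{thebibliography}
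\end{document}
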